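# Ranking the Best Instances: A Short Proof of the Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clémençon and Vayatis studied the selection of a scoring function from its errors on a sample, when only a fixed proportion of top-scored instances is predicted positive. They obtained an excess risk of order $n^{-1/2}$ for VC classes and of order $n^{-2/3}$ for finite classes under a low noise condition. We give short proofs of both bounds. The fast rate follows from three classical tail inequalities and the fact that a smooth nonnegative function has a small slope wherever it is small. No decomposition of rank statistics is needed. The constants are explicit, and estimating the quantile contributes only a term of order $n^{-3/4}$. We also give a brief proof of the optimality theorem for the local AUC.

**Keywords:** ranking, mass constraint, empirical quantile, empirical risk minimization, fast rates.

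## 1 Introduction

A ranked list is rarely read to the end. Whether its items are documents, loan applications or patients, a scoring rule is mostly judged by what it places at the top. Clémençon and Vayatis [6] modelled this by cutting the list at a quantile of the scores. In practice the quantile is estimated from the sample, so the empirical risk is not an average of independent terms. Their main statistical results show that its minimizer nevertheless converges at the rate $n^{-1/2}$ [6, Theorem 2], and at the rate $n^{-2/3}$ under low noise [6, Theorem 3].

The second bound is the difficult one. Its proof in [6] linearizes a signed rank statistic, controls the remainder with an empirical process bound, estimates the variance of the linear part through five terms, and then appeals to an argument from the theory of $U$-processes. Later work gives $n^{-1/2}$ bounds for precision at the top [10] and for two-sample rank statistics [5], and fast rates for a related problem with a relaxed constraint [12]. We know of no other proof of the fast rate for the estimator of [6].

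Our argument rests on two observations. First, all scoring functions reject the same number of sample points, so we may subtract a constant from the labels without affecting their comparison. With the right constant, the excess risk becomes nonnegative at *every* threshold. Second, this nonnegativity forces the centered labels to have a small mean near the threshold of any good scoring function. Moving that threshold to its empirical value then costs little.

The ingredients are classical. The centering is the Neyman–Pearson multiplier, used for the true risk in [6, Proposition 1]. The slope estimate is a form of Glaeser's inequality [9]. Conditioning on the scores is the basic device for induced order statistics [1], and the final use of Bernstein's inequality is standard [2, Section 5.2]. Our contribution is to combine them so that no linearization is required.

Section 2 proves the two rates, and Section 3 treats the local AUC. The Appendix checks that the hypotheses of [6] imply ours. No result of [6] is used, and its statements are numbered as in the arXiv version.

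## 2 Finding the top of the list

Let $(X,Y)$ take values in $\mathcal X\times\{-1,+1\}$. Write $\mu$ for the law of $X$, and set $\eta(x)=\mathbb P\{Y=1\mid X=x\}$ and $p=\mathbb P\{Y=1\}\in(0,1)$. Fix a rate $u_0\in(0,1)$, put $v_0=1-u_0$, and let $q$ be the $v_0$-quantile of $\eta(X)$. The best instances form the set $C^*=\{\eta\ge q\}$. As in [6], we assume $\mu(C^*)=u_0$.

A *scoring function* is a measurable map $s:\mathcal X\to\mathbb R$ such that the cdf $F_s$ of $s(X)$ is continuous. Its threshold and its risk are
$$
Q(s)=\inf\{t:F_s(t)\ge v_0\},\qquad L(s)=\mathbb P\{Y(s(X)-Q(s))<0\}.
$$
We are given i.i.d. copies $(X_1,Y_1),\dots,(X_n,Y_n)$ of $(X,Y)$. We write $Pf=\mathbb E f(X,Y)$ and $P_nf=n^{-1}\sum_i f(X_i,Y_i)$.

### 2.1 The mass constraint

It is convenient to describe a classifier by the set $A$ that it rejects. Its error is
$$
\mathbb P\{Y=1,\,X\in A\}+\mathbb P\{Y=-1,\,X\notin A\}=1-p+P[Y\mathbb I_A].\tag{1}
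$$
Let $A^*=\mathcal X\setminus C^*$, and let $L^*$ be its error. Define the *centered label*
$$
W=Y-(2q-1).
$$
Then $|W|\le2$ and $\mathbb E[W\mid X]=2(\eta(X)-q)$, which is negative exactly on $A^*$. Hence, for a measurable set $A$ of any mass,
$$
\mathcal E(A):=P[W(\mathbb I_A-\mathbb I_{A^*})]=2\,\mathbb E\big[|\eta(X)-q|\,\mathbb I_{A\triangle A^*}(X)\big]\ \ge\ 0.\tag{2}
$$

For a scoring function $s$, the variable $U_s=F_s(s(X))$ is uniform on $(0,1)$. The sets
$$
A_{s,v}=\{x:F_s(s(x))\le v\}
$$
are therefore nested, and $\mu(A_{s,v})=v$. Up to a null set, $s$ rejects $A_s:=A_{s,v_0}$. Since $A_s$ and $A^*$ have the same mass, the centering constant cancels in (2), and (1) gives
$$
\mathcal E(s):=\mathcal E(A_s)=L(s)-L^*.
$$

### 2.2 Minimizing the empirical risk

Let $k=\lceil nv_0\rceil$. The empirical quantile $\hat Q(s)$ is the $k$-th smallest of $s(X_1),\dots,s(X_n)$. Given a class $\mathcal S$ of scoring functions, let $\hat s_n$ be any minimizer over $\mathcal S$ of
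$$
\hat L_n(s)=\frac1n\sum_{i=1}^n\mathbb I\{Y_i(s(X_i)-\hat Q(s))<0\}.
$$
As usual, suprema over $\mathcal S$ are assumed measurable.

**Theorem 1.** *Suppose that the sets $\{s\ge t\}$, for $s\in\mathcal S$ and $t\in\mathbb R$, form a class of VC dimension at most $V$. There are universal constants $c_1,c_2$ such that, for $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$
L(\hat s_n)-\inf_{s\in\mathcal S}L(s)\le c_1\sqrt{\frac Vn}+c_2\sqrt{\frac{\log(1/\delta)}n}.
$$

**Remark 1 (on the assumptions).** This contains [6, Theorem 2], which also requires a symmetric class and two-sided bounds on the conditional densities of the scores. The proof shortens the threshold comparison of [6] and [10], using that the error is always 1-Lipschitz in the rejected mass.

*Proof.* Let $D_n$ be the supremum of $|P_n-P|$ over the events $\{Y=y,\ s(X)<t\}$ and $\{Y=y,\ s(X)>t\}$, with $y=\pm1$, $s\in\mathcal S$ and $t\in\mathbb R$. These form four classes of VC dimension at most $V$. For each such class the expected supremum is at most $c\sqrt{V/n}$, with $c$ universal [7, Chapters 3–4]. By the bounded differences inequality [3, Theorem 6.2], with probability at least $1-\delta$,
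$$
D_n\le4c\sqrt{V/n}+\sqrt{\log(1/\delta)/(2n)}.
$$

Fix $s$. At most a fraction $v_0$ of the sample scores lie strictly below $\hat Q(s)$, and at most a fraction $u_0$ lie strictly above it. Thus $|F_s(\hat Q(s))-v_0|\le2D_n$. Moving the threshold from $Q(s)$ to $\hat Q(s)$ therefore changes the prediction on a set of mass at most $2D_n$, and so changes the true error by at most $2D_n$. At the threshold $\hat Q(s)$, the true and empirical errors differ by at most $2D_n$.

Hence $|\hat L_n(s)-L(s)|\le4D_n$ for every $s$, and the excess risk of $\hat s_n$ is at most $8D_n$. ∎

### 2.3 Fast rates

Now let $\mathcal S$ have $N$ elements, including an optimal one $s^*$, so that $\mathcal E(s^*)=0$. Set
$$
m_s(v)=\mathbb E[W\mid U_s=v].
$$
We assume that, for some constants $\alpha\in(0,1)$, $\kappa$ and $M$, every $s\in\mathcal S$ satisfies:

- **(A)** $\ \mu(A_s\triangle A^*)\le\kappa\,\mathcal E(s)^\alpha$;
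- **(B)** $\ |m_s(v)-m_s(v_0)|\le M|v-v_0|$ for all $v\in(0,1)$, for some version of $m_s$.

Condition (A) is the usual consequence of low noise. Condition (B) expresses smoothness at the threshold.

**Theorem 2.** *Assume (A) and (B). Let $\delta\in(0,1)$ and $h=\sqrt{\log(5N/\delta)/n}$, and suppose that $2h\le\min(u_0,v_0)$. With probability at least $1-\delta$,*
$$
L(\hat s_n)-L^*\le\max\Big\{(128\,\kappa\,h^2)^{1/(2-\alpha)},\ (8M+16)\,h^{3/2}\Big\}.
$$

Taking $\alpha=1/2$ yields [6, Theorem 3]. Its hypotheses are recalled and checked in the Appendix.

**Corollary 3.** *Under the hypotheses of [6, Theorem 3], there is a constant $c$ such that, for all $n\geq1$ and $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$
L(\hat s_n)-L^*\le c\left(\frac{\log(N/\delta)}n\right)^{2/3}.
$$

**Remark 2 (on the constants).** The first term in Theorem 2 is the usual rate for a known quantile. The second, of order $n^{-3/4}$, pays for estimating it. Neither involves the smallest positive excess risk $g$ in $\mathcal S$. This matters, because with constants depending on $g$ the inequality $\mathcal E(s)\le\mathcal E(s)^2/g$ turns any slow rate into a fast one.

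The proof uses one deterministic lemma.

**Lemma 4.** *Assume (B), and let $0<2h\le\min(u_0,v_0)$. For $s\in\mathcal S$ and $|v-v_0|\le h$,*
$$
|m_s(v)|\le\frac{\mathcal E(s)}{2h}+2Mh.
$$

*Proof.* By (2) and (B), for either choice of sign,
$$
0\le\mathcal E(A_{s,v_0\pm2h})=\mathcal E(s)+\int_{v_0}^{v_0\pm2h}m_s(v)\,dv\le\mathcal E(s)\pm2h\,m_s(v_0)+2Mh^2.
$$
Thus $|m_s(v_0)|\le\mathcal E(s)/(2h)+Mh$. Apply (B) once more. ∎

*Proof of Theorem 2.* Note that $1/n\le h^2$ and $h\le1/4$.

For $s\in\mathcal S$, write $U_i=F_s(s(X_i))$. These variables are i.i.d. uniform, hence almost surely distinct. Let $\hat v$ be the $k$-th smallest of them, and let $\hat A_s=A_{s,\hat v}$. This set contains exactly the $k$ sample points with the lowest scores. Let
$$
I_s=\{i:\ X_i\in\hat A_s\triangle A_s\}=\{i:\ \min(\hat v,v_0)<U_i\le\max(\hat v,v_0)\}
$$
index the points on which the two thresholds disagree.

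*Step 1: three tail bounds.* Put $\epsilon=e^{-nh^2}=\delta/(5N)$. For each $s$, consider the following inequalities.

(a) The empirical cdf $\Phi_n$ of the $U_i$ satisfies
$$
\sup_{0\le v\le1}|\Phi_n(v)-v|\le h/\sqrt2.
$$
This fails with probability at most $2\epsilon$, by the Dvoretzky–Kiefer–Wolfowitz inequality [11].

(b) The centered labels $W_i=Y_i-(2q-1)$ satisfy
$$
\Big|\sum_{i\in I_s}\big(W_i-m_s(U_i)\big)\Big|\le h\sqrt{2n|I_s|}.
$$
Given $U_1,\dots,U_n$, the set $I_s$ is fixed, and the $W_i$ are independent, have means $m_s(U_i)$, and lie in an interval of length 2. So (b) fails with probability at most $2\epsilon$, by Hoeffding's inequality [3, Theorem 2.8].

(c) The function $f_s=W(\mathbb I_{A_s}-\mathbb I_{A^*})$ satisfies
$$
Pf_s\le P_nf_s+h\sqrt{2Pf_s^2}+\tfrac23h^2.
$$
Since $|f_s|\le2$, this fails with probability at most $\epsilon$, by Bernstein's inequality [3, Theorem 2.10].

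With probability at least $1-\delta$, all three hold for every $s\in\mathcal S$. We work on this event.

*Step 2: moving the threshold.* We have $\Phi_n(\hat v)=k/n$, $|k/n-v_0|\le h^2$ and $h/\sqrt2+h^2\le h$. So (a) gives
$$
|\hat v-v_0|\le h,\qquad |I_s|=|k-n\Phi_n(v_0)|\le nh.
$$
The sets $\hat A_s$ and $A_s$ are nested, and Lemma 4 applies to every $U_i$ with $i\in I_s$. Together with (b), this gives
$$
\big|P_n[W(\mathbb I_{\hat A_s}-\mathbb I_{A_s})]\big|=\frac1n\Big|\sum_{i\in I_s}W_i\Big|\le\sqrt2\,h^{3/2}+\frac{\mathcal E(s)}2+2Mh^2.\tag{3}
$$

*Step 3: comparing with $s^*$.* For any $s$, the training error of rejecting $\hat A_s$ lies between $\hat L_n(s)$ and $\hat L_n(s)+1/n$, because only the point at the threshold can be counted differently. From now on take $s=\hat s_n$. The empirical version of (1) gives
$$
P_n[W(\mathbb I_{\hat A_s}-\mathbb I_{\hat A_{s^*}})]=P_n[Y(\mathbb I_{\hat A_s}-\mathbb I_{\hat A_{s^*}})]\le1/n\le h^2,
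$$
where the equality holds because both sets contain $k$ sample points.

By (A), $A_{s^*}=A^*$ up to a null set. Applying (3) to $s$ and to $s^*$, we obtain
$$
P_nf_s\le\frac{\mathcal E(s)}2+2\sqrt2\,h^{3/2}+(4M+1)h^2.
$$
Now $Pf_s=\mathcal E(s)$, and $Pf_s^2\le4\kappa\,\mathcal E(s)^\alpha$ by (A). Substituting into (c) and using $h^2\le h^{3/2}/2$ yields
$$
\frac{\mathcal E(s)}2\le h\sqrt{8\kappa\,\mathcal E(s)^\alpha}+(2M+4)h^{3/2}.
$$
One of the two terms on the right is at least $\mathcal E(s)/4$. The two cases give the two bounds in the theorem. ∎

**Remark 3 (on the remainder in [6]).** The linearization in [6, Proposition 6] is stated with a remainder $O_{\mathbb P}(n^{-1})$, which is too small in general. Take $X$ uniform on the unit square, with $s$ and $\eta$ its two coordinates. Then $Y$ is a fair sign independent of $s(X)$, and that remainder equals $\pm n^{-1}\sum_{i\in I_s}Y_i$. By the central limit theorem, $|I_s|$ has order $\sqrt n$ and the remainder has exact order $n^{-3/4}$. This matches (3) and does not affect the rate $n^{-2/3}$.

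## 3 The local AUC

The sign argument behind (2) also identifies the best rules for ordering the top of the list. Let $(X',Y')$ be an independent copy of $(X,Y)$, and let $C_s=\{s\ge Q(s)\}$. Define
$$
\begin{aligned}
\mathrm{LocAUC}(s)&=\mathbb P\{s(X)>s(X'),\ X\in C_s\mid Y=1,\ Y'=-1\},\\
\beta(s)&=\mathbb P\{X\in C_s\mid Y=1\},\\
R(s)&=\mathbb P\{(s(X)-s(X'))(Y-Y')<0,\ X\in C_s,\ X'\in C_s\}.
\end{aligned}
$$
Let $\mathcal S^*$ consist of the scoring functions that equal $\eta$ on $C^*$ and are less than $\inf_{C^*}\eta$ elsewhere.

The next statement is [6, Theorem 9]. Continuity of $F_s$ is implicit there, and we have corrected a misprinted sign in the definition of $R$. Formula (4) below appears in the original proof; here it comes from counting pairs.

**Theorem 5.** *For every scoring function $s$ and every $s^*\in\mathcal S^*$,*
$$
\mathrm{LocAUC}(s)=\beta(s)-\frac{R(s)}{2p(1-p)}\le\mathrm{LocAUC}(s^*).
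$$

*Proof.* Given $Y=1$ and $Y'=-1$, split the event $\{X\in C_s\}$ according to which of the two scores is larger. If $s(X')>s(X)$, then $X'\in C_s$ as well, so this part has probability $R(s)/(2p(1-p))$. The other part has probability $\mathrm{LocAUC}(s)$. This proves the equality.

Next let
$$
\nu_s(v)=\mathbb P\{Y=-1,\ U_s\le v\}=\tfrac12\big(v-P[Y\mathbb I_{A_{s,v}}]\big).
$$
The event $\{U_s>U_s',\ U_s>v_0,\ Y'=-1\}$ has probability $\int_{v_0}^1\nu_s$. By symmetry, its part with $Y=-1$ has half the probability that both labels are negative and $\max(U_s,U_s')>v_0$. Subtracting this part gives
$$
p(1-p)\,\mathrm{LocAUC}(s)=\int_{v_0}^1\nu_s(v)\,dv-\frac{(1-p)^2-\nu_s(v_0)^2}2.\tag{4}
$$
For $v_0\le v<1$, the values of $\eta$ on $A_{s^*,v}$ are smaller than its values on the complement. So (2) remains true with $A_{s^*,v}$ in place of $A^*$ and a separating level in place of $q$. Since $A_{s,v}$ has the same mass as $A_{s^*,v}$, it follows that $\nu_s(v)\le\nu_{s^*}(v)$. The right side of (4) is increasing in $\nu_s$, which proves the inequality. ∎

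## Appendix: Proof of Corollary 3

In [6], scores take values in an interval $(0,\lambda)$. Let $G_s$ and $H_s$ be the cdfs of $s(X)$ given $Y=1$ and given $Y=-1$. The class $\mathcal S$ has $N$ elements and contains an optimal one. Apart from a symmetry and VC condition (i), which we do not need, the hypotheses are:

- **(ii)** the one-sided derivatives of $G_s$ and $H_s$ exist on $(0,\lambda)$ and lie in $[b,B]$, where $b>0$;
- **(iii)** $\mathbb P\{|\eta(X)-q|\le t\}\le Bt^{\alpha/(1-\alpha)}$ for all $t\ge0$;
- **(iv)** $G_s$ and $H_s$ are twice differentiable at $Q(s)$.

The theorem is announced in [6] for $\alpha=1/2$.

*Condition (A).* Let $d=\mu(A_s\triangle A^*)$. By (2) and (iii),
$$
\mathcal E(s)\ge2t\big(d-Bt^{\alpha/(1-\alpha)}\big).
$$
Choosing $t$ so that the bracket equals $d/2$ gives (A) with $\kappa=(2B)^{1-\alpha}$.

*Condition (B).* By (ii), $G_s$ and $H_s$ are Lipschitz, and their right derivatives $G_s',H_s'$ are densities. A version of $\mathbb E[Y\mid s(X)=t]$ is
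$$
r_s(t)=\frac{pG_s'(t)-(1-p)H_s'(t)}{pG_s'(t)+(1-p)H_s'(t)}.
$$
This function is bounded, and by (iv) it is differentiable at $Q(s)$. Hence $|r_s(t)-r_s(Q(s))|\le M_s|t-Q(s)|$ on $(0,\lambda)$, for some finite $M_s$. Also $|F_s(t)-v_0|\ge b|t-Q(s)|$. Since $m_s=r_s\circ F_s^{-1}-(2q-1)$, condition (B) holds with $M=\max_sM_s/b$.

*Conclusion.* Let $\alpha=1/2$ and $w=\min(u_0,v_0)$. If $2h\le w$, Theorem 2 bounds the excess risk by a constant times $h^{4/3}$. Otherwise the excess risk is at most $1\le(2h/w)^{4/3}$. Finally, $\log(5N/\delta)\le4\log(N/\delta)$ when $N\ge2$, and the excess risk is zero when $N=1$. This proves the corollary, with $c$ depending only on $B$, $M$ and $u_0$.

The statement also holds if (iii) is assumed with another exponent. For $\alpha>1/2$, condition (A) implies its version with exponent $1/2$, because $\mathcal E(s)\le1$. For $\alpha<1/2$, that version holds with $\kappa=g^{-1/2}$, where $g$ is as in Remark 2, because $\mathcal E(s)=0$ forces $d=0$. Only in this last case does $c$ depend on $g$. ∎
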